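\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=1.25in,right=1.25in,top=1.1in,bottom=1.25in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0pt,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\ep}{\epsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{The size-Ramsey number of a path is at least $(5-o(1))n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that any graph with at most $(5-o(1))n$ edges can be edge-colored with two colors so that no path on $n$ vertices is monochromatic. The best earlier result, due to Bal and DeBiasio, had $3.75$ in place of $5$. We also raise the lower bounds for other small numbers of colors. For three colors, the constant goes from $5.75$ to $10.17$.
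\end{abstract}

\section{Introduction}

The \emph{$r$-color size-Ramsey number} $\hat R_r(H)$ is the least number of edges in a graph all of whose $r$-edge-colorings contain a monochromatic copy of $H$. We abbreviate $\hat R_2(H)$ to $\hat R(H)$, and $P_n$ denotes the path of order $n$.

Answering a question of Erd\H{o}s \cite{Er}, Beck \cite{Be} showed that $\hat R(P_n)$ is linear in $n$. His constant was $900$. After several improvements (see for example \cite{Let}), Dudek and Pra{\l}at \cite{DP} brought it down to $74$.

In the other direction, Beck \cite{Be} obtained $(9/4-o(1))n$, Bollob\'as \cite{Bo} obtained $(1+\sqrt2-o(1))n$, and Dudek and Pra{\l}at \cite{DP} obtained $5n/2-O(1)$. The best lower bound we are aware of is $(3.75-o(1))n$, proved by Bal and DeBiasio \cite{BD}. Bollob\'as \cite{Bo} suggested that the truth might be about $8n$. We do not settle this, but we move the lower bound to $(5-o(1))n$.

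\begin{theorem}\label{thm:two}
Let $\ep>0$ and let $n$ be sufficiently large. Every graph with at most $(5-\ep)n$ edges has a $2$-coloring with no monochromatic $P_n$. Thus $\hat R(P_n)\ge(5-o(1))n$.
\end{theorem}

For $r$ colors, Krivelevich \cite{K} proved that $\hat R_r(P_n)=O(r^2\log r)n$, and Beke, Li and Sahasrabudhe \cite{BLS} recently proved a lower bound of the same order. Their argument is designed for large $r$. For $r=3,4,5,6$, the bounds in \cite{BD} have leading constants $5.75$, $9$, $16$ and $25$. These can be raised as follows.

\begin{theorem}\label{thm:r}
Let $c_2=5$ and $c_{r+1}=c_r+2\sqrt{c_r}+0.7$. For every fixed $r\ge2$ we have $\hat R_r(P_n)\ge(c_r-o(1))n$. Here $c_3>10.17$, $c_4>17.25$, $c_5>26.25$ and $c_6>37.2$.
\end{theorem}

\subsection{Outline, notation}

We start from the approach of \cite{BD}, which builds on Alon's work \cite{A} on bisections. The graph is cut into small connected clusters, and these are distributed at random among classes of order about $n$ at most. Edges inside a class are red and the other edges are blue. When this partition is used in \cite{BD}, a blue path is bounded by the total number of blue edges. We instead count the vertices that such a path could pass through. This takes three ideas.

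1) To estimate the blue degree of a vertex, we would like its neighbors to lie in different clusters. Short cycles can make this impossible. Our main lemma chooses the clusters so that the vertices where it fails are paid for by additional edges inside clusters.

2) If the graph has fewer than about $1.91n$ vertices, we choose a small class at random and then enlarge it, so that many of its vertices have at most one blue edge. The resulting coloring has the same form as the one in \cite[Lemma 2.16]{BD}, where it is found by a different method.

3) For larger graphs, we use the fact that a vertex far from the ends of a blue path has two blue neighbors of blue degree at least two. A discharging argument bounds the expected number of such vertices.

Section \ref{sec:lem} contains the lemmas. Theorems \ref{thm:two} and \ref{thm:r} are proved in Sections \ref{sec:two} and \ref{sec:r}, and Section \ref{sec:end} has some closing remarks.

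Graphs are simple, $|G|$ is the order of $G$, and an $r$-coloring is a coloring of edges. We write $x^+=\max\{x,0\}$. In the proofs, $0<\ep<1/2$ is fixed and $n$ is large in terms of $\ep$. We write $x\lesssim y$ for $x\le y+O(\ep n)$, where the implied constant is absolute (in Section \ref{sec:r} it may depend on $r$).

An edge \emph{crosses} a vertex partition if its ends lie in different parts, and a \emph{crossing path} is a path made of such edges. A partition is \emph{$M$-good} if every part has order at most $M$ and, for every $s$, any $s$ vertex-disjoint crossing paths cover at most $M+6s$ vertices. We call it \emph{good} if it is $M$-good for some $M\lesssim n$.

\section{Lemmas}\label{sec:lem}

Section \ref{sec:tools} lists the known results that we use, and Section \ref{sec:red} reduces the problem to finding good partitions of certain graphs of bounded degree. The main lemma is in Section \ref{sec:main}. Sections \ref{sec:few} and \ref{sec:exp} carry out the second and third ideas above.

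\subsection{Known tools}\label{sec:tools}

\begin{lemma}[Bal, DeBiasio {\cite[Lemma 2.4]{BD}}]\label{lem:deg}
Let $k\ge6$. Suppose that each connected graph of minimum degree at least $3$ with at most $m$ edges has a $2$-coloring with no monochromatic $P_{k-2}$. Then each graph with at most $m$ edges has a $2$-coloring with no monochromatic $P_k$.
\end{lemma}

\begin{theorem}[Fleischner \cite{F}]\label{thm:F}
A bridgeless graph of minimum degree at least $3$ has a spanning subgraph in which every degree is even and positive.
\end{theorem}

The next fact follows by repeatedly cutting a minimal rooted subtree of order greater than $L$ off a spanning tree; see \cite{A} and \cite[Lemma 2.12]{BD}.

\begin{fact}\label{fact:cut}
Let $L$ be a positive integer. The vertices of a connected graph of order $p>L$ and maximum degree at most $\Delta$ can be partitioned into at most $2p/L$ connected sets, each of order at most $1+\Delta L$.
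\end{fact}

For concentration we need only Chebyshev's inequality.

\begin{fact}\label{fact:conc}
Let $Z$ be a sum of $O(n)$ bounded terms. Suppose that each term is determined by $O(1)$ members of a family of independent random labels, and that each label is involved in $O(1)$ terms. Then $Z$ has variance $O(n)$, so $Z=\EE Z+o(n)$ with probability $1-o(1)$.
\end{fact}

\subsection{A reduction lemma}\label{sec:red}

A \emph{skeleton} of $G$ is a spanning subgraph $T$, oriented so that all outdegrees are at most $1$, such that $d_T(v)\le d_G(v)-1$ for every vertex $v$. Degrees and components of $T$ refer to the underlying undirected graph. A component of order $p$ has at least $p-1$ edges, so it contains at most one vertex of outdegree $0$.

Set $\Delta=2\lceil50/\ep\rceil$ and $K_0=1+\Delta\lceil16/\ep\rceil$. We call $G$ \emph{reduced} if
\begin{itemize}
\item $|G|\le4n$, $e(G)\le(5+\ep)n$, the maximum degree is at most $\Delta$, and
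\item $G$ has a skeleton with at least $|G|-\ep n$ edges whose components have order at most $K_0$.
\end{itemize}

\begin{lemma}\label{lem:red}
Let $M\ge n$. If every reduced graph has an $M$-good partition, then every graph with at most $5n$ edges has a $2$-coloring in which all monochromatic paths have order at most $M+2\ep n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:deg}, at a cost of two vertices in the path length, it suffices to color a connected graph $G_0$ of minimum degree at least $3$ with at most $5n$ edges. We may assume that $|G_0|>n$.

We first remove the bridges. Call a set of at most $\sqrt n$ vertices \emph{pendant} if it is one side of a bridge of $G_0$. Two pendant sets are nested or disjoint. Deleting all of them leaves a connected graph $G_1$. A path in $G_0$ consists of a path in $G_1$ and at most $2\sqrt n$ other vertices. So it suffices to color $G_1$, and we may assume that $|G_1|>n$.

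Each bridge of $G_1$ is a bridge of $G_0$ with more than $\sqrt n$ vertices of $G_0$ on each side. Hence the tree of $2$-edge-connected components of $G_1$ has $O(\sqrt n)$ leaves. Add a new $K_4$ on vertices $z_1,\dots,z_4$. Join $z_4$ to one vertex in each leaf component and to two further vertices of $G_1$. If a vertex of $G_1$ lost $k$ edges in the deletion, join it to $\min\{k,3\}$ of $z_1,z_2,z_3$. The resulting graph $G_2\supseteq G_1$ is bridgeless, has minimum degree at least $3$, and has at most $5n+O(\sqrt n)$ edges.

Give the subgraph of $G_2$ from Theorem \ref{thm:F} an Eulerian orientation, and let each vertex select one of its outgoing edges. The $|G_2|$ selected edges form a skeleton $T$. Indeed, a vertex of degree $2$ in the subgraph has another edge in $G_2$, and any other vertex has an unselected outgoing edge.

Let $V_0$ be the set of vertices of $G_2$ of degree greater than $\Delta$. Split each of them into copies with degrees between $\Delta/2$ and $\Delta$, and call the new graph $G$. There are at most $4e(G_2)/\Delta\le\ep n/4$ copies, and $|G|\le2e(G)/3\le4n$. After we delete at most one edge of $T$ at each copy, $T$ is a skeleton of $G$ with at least $|G|-\ep n/2$ edges. Apply Fact \ref{fact:cut} with $L=\lceil16/\ep\rceil$ to each component of $T$ of order greater than $L$, and delete the edges of $T$ between the resulting sets. A component of order $p$ has at most $p$ edges, so at most $2|G|/L\le\ep n/2$ edges are lost. Thus $G$ is reduced.

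Take an $M$-good partition of $G$. Color an edge of $G_2$ blue if it meets $V_0$ or crosses the partition, and red otherwise. Red paths have order at most $M$. Deleting $V_0$ from a blue path leaves at most $|V_0|+1$ disjoint crossing paths of $G$. So a blue path has order at most $M+7|V_0|+6\le M+7\ep n/4+6$. The earlier steps add at most $2\sqrt n+2$.
\end{proof}

\subsection{Main lemma}\label{sec:main}

Suppose that $V(G)$ is partitioned into sets, which we call \emph{clusters}. A neighbor of $v$ is \emph{external} if it is not in the cluster of $v$, and $j(v)$ denotes the number of external neighbors. A vertex is \emph{light} if $j(v)\le1$ and \emph{heavy} otherwise. It is \emph{doubled} if it has two heavy external neighbors in the same cluster. Doubled vertices are heavy.

If the clusters are the components of a skeleton with about $|G|$ edges, then $\sum_v(j(v)-1)^+$ is at most about $2e(G)-3|G|$. The case $a=b=1$ of the next lemma says that, for a suitable skeleton, this remains true after adding the number of doubled vertices.

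\begin{lemma}\label{lem:main}
There is a constant $K=K(\ep)$ with the following property. Let $G$ be a reduced graph of order $N$, let $0<b\le a\le\min\{2b,1\}$, and put
\[
\varphi(0)=\varphi(1)=0,\qquad \varphi(j)=a+b(j-2)\quad\text{for } j\ge2.
\]
Then $V(G)$ has a partition into clusters of order at most $K$ whose set $X$ of doubled vertices satisfies
\[
\sum_v\varphi(j(v))+a|X|\lesssim(a-4b)N+10bn.
\]
\end{lemma}

\begin{proof}
For a skeleton $T$, let $\Phi(T)=\sum_v\varphi(j(v))$, where the clusters are the components of $T$. Put $K_{i+1}=K_i+\Delta K_i^2$. Let $f_i$ be the minimum of $\Phi$ over all skeletons with at least $N-\ep n$ edges and components of order at most $K_i$. Since $\varphi(j)\le j$, we have $12n\ge f_0\ge f_1\ge\dots\ge0$. So $f_i-f_{i+1}\le\ep^2n$ for some $i\le12/\ep^2$. Let $T$ attain $f_i$. We show that its components form the required partition.

Write $\lambda(x)=a+b(x-2)$ and $J(v)=d_G(v)-d_T(v)$. Then $J(v)\ge\max\{j(v),1\}$, and
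\begin{equation}\label{eq:J}
\sum_v\lambda(J(v))=(a-2b)N+2b(e(G)-e(T))\lesssim(a-4b)N+10bn.
\end{equation}
The function $\varphi$ is nondecreasing, and $\varphi(x)\le\lambda(x)$ for $x\ge1$ because $a\ge b$.

For each $v\in X$, fix two heavy external neighbors in a common cluster and call them the \emph{targets} of $v$. Independently make each cluster a \emph{donor} with probability $\ep$, and a \emph{receiver} otherwise. A vertex $v\in X$ \emph{moves} if it lies in a donor and its targets lie in a receiver. Let $X'$ be the set of moving vertices, so that $\EE|X'|=\ep(1-\ep)|X|$. Let $k(u)$ be the number of moving vertices with $u$ as a target.

Form a multigraph by joining the two targets of each moving vertex, and orient it so that each $u$ has indegree at most $\lceil k(u)/2\rceil$. Now obtain $T'$ from $T$ as follows. For each $v\in X'$, delete the outgoing edge of $v$ if there is one, and add an edge from $v$ to the head of its edge in the multigraph.

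We check that $T'$ is a skeleton. A moving vertex gains one edge and has $J(v)\ge2$. A target $u$ has $j(u)\ge\max\{k(u),2\}$, so it gains at most $\lceil k(u)/2\rceil\le j(u)-1\le J(u)-1$ edges. No other vertex gains an edge, and outdegrees remain at most $1$. Also $e(T')\ge e(T)$.

The deletions break the donors into pieces. Each piece contains at most one moving vertex, since those vertices have outdegree $0$ at that point. Hence a component of $T'$ is either a piece, or a receiver with at most $\Delta K_i$ pieces attached. Its order is at most $K_{i+1}$, and so
\begin{equation}\label{eq:stable}
\Phi(T')\ge f_{i+1}\ge\Phi(T)-\ep^2n.
\end{equation}

Let $j'(v)$ be the number of external neighbors of $v$ with respect to $T'$. If $u$ is in a receiver, then $j'(u)\le j(u)-k(u)$. The function $\varphi(x)-ax/2$ takes the values $0,-a/2,0$ at $x=0,1,2$, and is nondecreasing from then on because $a\le2b$. Since targets are heavy, it follows that $\varphi(j'(u))\le\varphi(j(u))-ak(u)/2$. As $\sum_uk(u)=2|X'|$, the total contribution of the receivers to $\Phi$ drops by at least $a|X'|$.

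For $v$ in a donor, let $J^*(v)$ be $J(v)$ plus the number of deleted edges directed into $v$, minus $1$ if $v$ moves. Then $J^*(v)\ge1$. Also $j'(v)\le J^*(v)$, because the edge from a moving vertex to its other target is not in $T'$ but now lies inside a cluster. At most $|X'|$ edges were deleted, so the sum of $J^*$ over the donors is at most the sum of $J$. Since $\lambda$ is linear and increasing,
\[
\sum_{v\text{ in donors}}\varphi(j'(v))\le\sum_{v\text{ in donors}}\lambda(J^*(v))\le\sum_{v\text{ in donors}}\lambda(J(v)).
\]
Taking expectations gives
\[
\EE\,\Phi(T')\le\ep\sum_v\lambda(J(v))+(1-\ep)\Phi(T)-\ep(1-\ep)a|X|.
\]
Comparing this with \eqref{eq:stable} and dividing by $\ep$, we get $\Phi(T)+(1-\ep)a|X|\le\sum_v\lambda(J(v))+\ep n$. The lemma now follows from \eqref{eq:J} and $|X|\le4n$.
\end{proof}

\subsection{Graphs with few vertices}\label{sec:few}

\begin{lemma}\label{lem:few}
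Every reduced graph $G$ of order $N\le21n/11$ has a good partition.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:main} with $a=b=1$. Let $w(v)=j(v)$ if $v$ is doubled, and $w(v)=(j(v)-1)^+$ otherwise. Then $\sum_vw(v)\lesssim10n-3N$. For heavy $v$, let $r(v)$ be the number of light external neighbors of $v$, and for light $v$ let $r(v)=-1$. A light vertex has at most one external neighbor, so $\sum_vr(v)\le0$.

Put each cluster into a set $A$ independently with probability $1/3$. For $v\in A$, let $t(v)$ be the number of neighbors of $v$ outside $A$.

\begin{claim}\label{cl:t}
Fix $v$, condition on $v\in A$, and write $t,w,r$ for $t(v),w(v),r(v)$. Then
\begin{align}
27\,\PP[t\ge2]&\le12(1+r)+4w,\label{eq:t1}\\
27\,(\PP[t\ge2]+\PP[t\ge3])&\le4(1+r)+12w,\label{eq:t2}\\
\EE(t-1)^+&\le2w/3.\label{eq:t3}
\end{align}
\end{claim}

\begin{proof}
If $v$ is light, then every side is $0$. So let $j=j(v)\ge2$. We have $\EE(t-1)^+=2j/3-\PP[t\ge1]\le2(j-1)/3$, which gives \eqref{eq:t3}.

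Suppose that the external neighbors of $v$ lie in distinct clusters, so that $t$ is binomial with parameters $j$ and $2/3$. The left side of \eqref{eq:t1} is $12,20,24$ for $j=2,3,4$ and never exceeds $27$. The right side is at least $4j+8$. The left side of \eqref{eq:t2} is $12,28,40,424/9$ for $j=2,3,4,5$ and never exceeds $54$. The right side is at least $12j-8$. So both inequalities hold.

Now suppose that some cluster contains two external neighbors of $v$. Then $w=j$ or $r\ge1$, so the right sides of \eqref{eq:t1} and \eqref{eq:t2} are at least $4j+12$ and $12j-4$ respectively. The left side of \eqref{eq:t1} is $18$ when $j\le3$, so \eqref{eq:t1} holds for all $j$. Inequality \eqref{eq:t2} is trivial for $j\ge5$. For $j\le4$, its left side depends as follows on how the external neighbors are distributed among clusters:
\[
\begin{array}{c|ccccccc}
\text{distribution}&(2)&(2,1)&(3)&(2,1,1)&(2,2)&(3,1)&(4)\\\hline
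\text{left side}&18&30&36&38&36&36&36
\end{array}
\]
Only the entry for $(3)$ exceeds $12j-4$. In that case $w=3$ or $r\ge2$, so the right side is at least $36$.
\end{proof}

Let $y_2$ and $y_3$ be the numbers of vertices of $A$ with $t\ge2$ and with $t\ge3$, and let $y=\sum_{v\in A}(t(v)-1)^+$. Summing Claim \ref{cl:t} over $v$ and using Fact \ref{fact:conc}, we can fix $A$ so that $|A|=N/3+o(n)$ and
\[
y_2\lesssim\frac{40n}{81},\qquad y_2+y_3\lesssim\frac{120n-32N}{81},\qquad y\lesssim\frac{20n-6N}{9}.
\]

Let $k=\lceil N-3n/2\rceil^+$, and note that $k\le|A|$. Let $I$ consist of $k$ vertices of $A$ with the smallest values of $t$. Form $W_0$ from $A$ by adding, for each $v\in I$, some $(t(v)-1)^+$ of its neighbors outside $A$. Each vertex of $I$ now has at most one neighbor outside $W_0$. So the number of vertices of $W_0$ with two or more neighbors outside $W_0$ is at most
\[
z=|\{v\in A\setminus I:t(v)\ge2\}|+\sum_{v\in I}(t(v)-1)^+.
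\]

We claim that $z\lesssim n/2$. Let $t_0$ be the largest value of $t$ on $I$, with $t_0=0$ if $I$ is empty. If $t_0\le2$, then $z=y_2\lesssim n/2$. Otherwise $k>0$, the set $A\setminus I$ has order $3n/2-2N/3+o(n)$, and all of its vertices have $t\ge t_0$. If $t_0=3$, then
\[
z=y_2+y_3-|A\setminus I|\lesssim\frac{22N-3n/2}{81}\le\frac n2.
\]
If $t_0\ge4$, then
\[
z\le y-2|A\setminus I|\lesssim\frac{6N-7n}{9}<\frac n2.
\]
This proves the claim. Moreover $|W_0|\lesssim n$. Indeed, if $t_0\le1$ then $W_0=A$, and if $t_0\ge2$ then $|W_0|\le k+z\lesssim N-n$.

If $|W_0|\ge N-n$, put $W=W_0$. Otherwise extend $W_0$ arbitrarily to a set $W$ of order $N-n$, so that $|W\setminus I|\le n/2$. In either case $|W|\lesssim n$ and $|V(G)\setminus W|\le n$, and at most $n/2+O(\ep n)$ vertices of $W$ have two neighbors outside $W$. A crossing path with $h$ internal vertices in $W$ has order at most $2h+3$, and each of those $h$ vertices has two neighbors outside $W$. Hence $\{W,V(G)\setminus W\}$ is good.
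\end{proof}

\subsection{Exposed vertices}\label{sec:exp}

Fix a partition of $V(G)$ into clusters. Let $G^*$ be the spanning subgraph formed by the edges that join heavy vertices in different clusters, and let $h(v)\le j(v)$ be the degree of $v$ in $G^*$. A vertex is doubled precisely when two of its $G^*$-neighbors share a cluster.

Assign the clusters independently to classes, choosing class $i$ with probability $q_i\le1/2$, and put $p_i=1-q_i$. Let $H$ be the graph of edges of $G^*$ that join different classes. We say that $v$ is \emph{exposed} if it has two $H$-neighbors each of $H$-degree at least $2$, and we write $\pi(v)$ for the probability of this event.

If $x_1\dots x_k$ is a crossing path for the partition into classes, then $x_2,\dots,x_{k-1}$ are heavy. So they form a path in $H$, and $x_4,\dots,x_{k-3}$ are exposed. Thus
\begin{equation}\label{eq:six}
\text{all but at most $6$ vertices of any crossing path are exposed.}
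\end{equation}

In the following definitions, $\sum_{i\ne l}$ runs over ordered pairs of distinct classes:
\begin{gather*}
F_h=\sum_iq_i\bigl(1-q_i^h-hp_iq_i^{h-1}\bigr),\qquad \bar p=\sum_iq_ip_i,\qquad \gamma_0=\sum_{i\ne l}q_iq_l^3,\\
\gamma_2(k)=\sum_{i\ne l}q_ip_iq_l^k,\qquad
\gamma_3(k)=\min\Bigl\{\sum_{i\ne l}q_i^2q_l^k,\ \sum_{i\ne l}q_iq_l^{2k-3}\Bigr\}.
\end{gather*}
For $k\ge3$, a \emph{$k$-helper} of $v$ is a $G^*$-neighbor $u$ of $v$ that is not doubled and has $h(u)\le k$.

\begin{lemma}\label{lem:exp}
If $h(v)\le1$, then $\pi(v)=0$. If $v$ is not doubled and $h(v)\ge2$, then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\pi(v)\le F_{h(v)}$;
\item $\pi(v)\le F_2-\gamma_2(k)$ if $h(v)=2$ and $v$ has a $k$-helper;
\item $\pi(v)\le F_3-\gamma_3(k)$ if $h(v)=3$ and $v$ has two $k$-helpers.
\end{enumerate}
If $v$ is doubled, then
\begin{enumerate}[label=\textup{(\roman*)},start=4]
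\item $\pi(v)\le\bar p$ if $h(v)\le3$, and $\pi(v)\le1-\sum_iq_i^3$ if $h(v)=4$;
\item $\pi(v)\le\bar p-\gamma_0$ if $h(v)=2$ and $v$ has a $3$-helper.
\end{enumerate}
\end{lemma}

\begin{proof}
An exposed vertex has $d_H(v)\ge2$. If $v$ is not doubled, this event has probability $F_{h(v)}$, which gives (i). For (iv), let $Q$ be a cluster containing two $G^*$-neighbors of $v$. If $h(v)\le3$, then $d_H(v)\le1$ whenever $Q$ is in the class of $v$. If $h(v)=4$, the same is true whenever $Q$ and the cluster of a third $G^*$-neighbor are both in the class of $v$.

For the other parts we find an event on which $d_H(v)\ge2$ but $v$ is not exposed. Given a $k$-helper $u$, let $S_u$ be the set of clusters that contain $u$ or a $G^*$-neighbor of $u$ other than $v$. Then $|S_u|\le k$. Since $u$ is not doubled, $S_u$ does not contain the cluster of $v$. For $i\ne l$, let $E_{il}(u)$ be the event that $v$ is in class $i$ and all of $S_u$ is in class $l$. These events are pairwise disjoint, and $\PP[E_{il}(u)]\ge q_iq_l^k$. On $E_{il}(u)$, the only $H$-neighbor of $u$ is $v$, so $v$ is not exposed if $d_H(v)=2$.

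In (v), the event $E_{il}(u)$ implies $d_H(v)=2$. In (ii), the conditional probability that $d_H(v)=2$ is $1$ or $p_i$, according to whether or not the cluster of the other neighbor is in $S_u$. Summing over $i\ne l$ proves both parts.

For (iii), let $u_1,u_2,u_3$ be the $G^*$-neighbors of $v$, where $u_1$ and $u_2$ are $k$-helpers. Suppose that $S_{u_1}$ contains exactly one, or neither, of the clusters of $u_2$ and $u_3$. Given $E_{il}(u_1)$, the probability that $d_H(v)=2$ is then $q_i$ or $2p_iq_i\ge q_i$ respectively. So we may subtract $\sum_{i\ne l}q_i^2q_l^k$ from $F_3$. The same argument applies to $S_{u_2}$.

In the remaining case, $S_{u_1}$ and $S_{u_2}$ both contain the clusters of $u_1,u_2,u_3$, so $|S_{u_1}\cup S_{u_2}|\le2k-3$. On $E_{il}(u_1)\cap E_{il}(u_2)$ we have $d_H(v)=3$ and $d_H(u_1)=d_H(u_2)=1$, so $v$ is not exposed. We may therefore subtract $\sum_{i\ne l}q_iq_l^{2k-3}$.
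\end{proof}

\section{Two colors}\label{sec:two}

It remains to partition the reduced graphs not covered by Lemma \ref{lem:few}.

\begin{proposition}\label{prop:good}
Every reduced graph has a good partition.
\end{proposition}

\begin{proof}
Let $G$ be reduced and of order $N$. We distinguish four cases.

\medskip\noindent\textbf{Case 1} ($N\le21n/11$). This is Lemma \ref{lem:few}.

\medskip\noindent\textbf{Case 2} ($3n\le N\le4n$). By Lemma \ref{lem:main} with $a=b=1$, there is a partition into clusters of order at most $K$ with at most $10n-3N+O(\ep n)\lesssim n$ heavy vertices. Distribute the clusters among four classes of order at most $N/4+K$. The internal vertices of a crossing path are heavy, so this partition is good.

\medskip
The other two cases share a discharging argument. In each we choose probabilities $q_i\le n/N$ and parameters $a,b$ allowed in Lemma \ref{lem:main} such that
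\begin{equation}\label{eq:budget}
(a-4b)N+10bn\le n.
\end{equation}
Take the clusters from that lemma and assign them to classes as in Section \ref{sec:exp}. Give each vertex $v$ a charge of $\varphi(h(v))$, plus $a$ if $v$ is doubled. By the lemma and \eqref{eq:budget}, the total charge is $\lesssim n$. We will redistribute it so that every vertex $v$ holds at least $\pi(v)$. Then, by Fact \ref{fact:conc}, there is an outcome in which the order of each class and the number of exposed vertices are $\lesssim n$. By \eqref{eq:six}, this partition is good.

Call $v$ \emph{needy} if it is not doubled and $h(v)\in\{2,3\}$. Every vertex $u$ that is doubled or has $h(u)\ge4$ sends charge to each of its needy $G^*$-neighbors. The amount is $\tau'$ if $h(u)=4$ and $u$ is not doubled, and $\tau$ otherwise, where $0\le\tau'\le\tau$. By Lemma \ref{lem:exp}, every sender retains enough charge provided that
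\begin{gather}
F_4+4\tau'\le a+2b,\qquad F_5+5\tau\le a+3b,\qquad 1+6\tau\le a+4b,\qquad 3\tau\le b,\label{eq:A}\\
\bar p\le2a,\qquad 2\tau\le\gamma_0,\qquad 1-\sum_iq_i^3+4\tau\le2a+2b,\qquad 1+5\tau\le2a+3b.\label{eq:B}
\end{gather}
Indeed, \eqref{eq:A} covers the non-doubled vertices with $h\in\{4,5\}$ and all vertices with $h\ge6$. Condition \eqref{eq:B}, together with $3\tau\le b$, covers the doubled vertices with $h\le5$. Here a doubled vertex with $h=2$ sends charge only if it has a $3$-helper, and then (v) applies.

A needy vertex $v$ starts with charge $F_{h(v)}-D_{h(v)}$, where
\[
D_2=F_2-a,\qquad D_3=F_3-a-b.
\]
It must recover $D_{h(v)}$ from the charge it receives and from the savings in (ii) and (iii).

\medskip\noindent\textbf{Case 3} ($21n/11\le N\le2n$). Take $q_1=q_2=1/2$ and
\[
a=0.25,\qquad b=0.22,\qquad \tau'=0,\qquad \tau=0.015.
\]
The left side of \eqref{eq:budget} is $2.2n-0.63N<n$. We have
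\[
(F_2,F_3,F_4,F_5)=\bigl(\tfrac14,\tfrac12,\tfrac{11}{16},\tfrac{13}{16}\bigr),\qquad \bar p=\tfrac12,\qquad \gamma_0=\tfrac18,\qquad \sum_iq_i^3=\tfrac14,
\]
and \eqref{eq:A} and \eqref{eq:B} follow by substitution. Also $D_2=0$ and $D_3=0.03$. If a needy vertex with $h=3$ has two $4$-helpers, it saves $\gamma_3(4)=1/32>D_3$. Otherwise two of its $G^*$-neighbors send it $\tau$ each, and $2\tau=D_3$.

\medskip\noindent\textbf{Case 4} ($2n\le N\le3n$). Put $\alpha=n/N$ and $\sigma=1-2\alpha\in[0,1/3]$. Take $(q_1,q_2,q_3)=(\alpha,\alpha,\sigma)$ and
\[
a=\frac{1+2\sigma+5\sigma^2}{4},\qquad b=\frac{1+\sigma}{4},\qquad \tau'=0.015,\qquad \tau=0.022.
\]
Then $1/4\le b\le a\le2b<1$. The left side of \eqref{eq:budget} equals $(a+b(1-5\sigma))N=\alpha N=n$.

We first verify \eqref{eq:A} and \eqref{eq:B}. Dropping the terms for the third class gives
\begin{align*}
F_4&=1-\sum_iq_i^4(4-3q_i)\le1-\frac{(1-\sigma)^4(5+3\sigma)}{16}\le\frac{11+17\sigma}{16}-\sigma^2,\\
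F_5&=1-\sum_iq_i^5(5-4q_i)\le1-\frac{3(1-\sigma)^5}{16}\le\frac{13+15\sigma}{16}.
\end{align*}
Hence $a+2b-F_4\ge\frac{1-\sigma}{16}+\frac94\sigma^2>0.06=4\tau'$ and $a+3b-F_5\ge\frac3{16}>5\tau$. Next,
\[
\bar p=\tfrac12+\sigma-\tfrac32\sigma^2\le2a,\qquad \gamma_0\ge2\alpha^3(1-\alpha)\ge\tfrac4{81}>2\tau,\qquad \sum_iq_i^3\ge\tfrac19.
\]
The remaining inequalities follow from $a,b\ge1/4$.

Now let $v$ be needy with $h(v)=2$. Expanding gives $F_2=\frac14+\frac54\sigma-\frac94\sigma^2+\frac34\sigma^3$, so
\[
D_2=\tfrac34\sigma-\tfrac72\sigma^2+\tfrac34\sigma^3\le\tfrac14\sigma(3-13\sigma)\le\tfrac9{208}<0.044.
\]
If $\sigma\ge1/4$, then $D_2\le0$ and there is nothing to prove, so assume that $\sigma\le1/4$. We have
\[
\gamma_2(k)\ge\bigl(2\alpha(1-\alpha)+2\sigma(1-\sigma)\bigr)\alpha^k=\alpha^{k+1}(1+5\sigma).
\]
The function $(1-\sigma)^4(1+5\sigma)/16$ is log-concave and exceeds $0.044$ at $\sigma=0$ and at $\sigma=1/4$. Hence $\gamma_2(3)>0.044$ and $\gamma_2(4)>0.044\alpha>0.016$. If $v$ has a $3$-helper, it saves $\gamma_2(3)>D_2$. If not, both of its $G^*$-neighbors send it charge. Then either one of them is a $4$-helper and $v$ recovers at least $\gamma_2(4)+2\tau'>0.046$, or $v$ receives $2\tau=0.044$.

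Finally, let $v$ be needy with $h(v)=3$. Here $F_3=\frac12+\frac54\sigma-\frac34\sigma^2-\frac{13}4\sigma^3+\frac94\sigma^4$, so
\[
D_3=\tfrac12\sigma-2\sigma^2-\tfrac{13}4\sigma^3+\tfrac94\sigma^4\le\tfrac12\sigma-2\sigma^2-\tfrac52\sigma^3<0.028.
\]
(The cubic is largest at $\sigma=(\sqrt{31}-4)/15$.) If $v$ has at most one $3$-helper, it receives at least $2\tau'>D_3$. Otherwise it saves $\gamma_3(3)\ge2\alpha^5\ge(1-5\sigma+10\sigma^2-10\sigma^3)/16$, and
\[
16\bigl(\gamma_3(3)-D_3\bigr)\ge(1-6\sigma)(1-7\sigma)+30\sigma^3>0.
\]
The last inequality holds because the product is at least $-1/168$ and is negative only when $\sigma>1/7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Proposition \ref{prop:good} and Lemma \ref{lem:red}, there is an absolute constant $C$ such that the following holds for every $\ep'\in(0,1/2)$ and all large $n'$. Every graph with at most $5n'$ edges has a $2$-coloring whose monochromatic paths have order at most $(1+C\ep')n'$. Apply this with $n'=\lceil(1-\ep/5)n\rceil$ and with $\ep'$ small enough that $(1+C\ep')n'<n$.
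\end{proof}

\section{More than two colors}\label{sec:r}

We remove one color class at a time. In \cite[Proposition 4.1]{BD} the class removed is a forest. We use all the edges inside the parts of a random partition (compare \cite[Section 2.1]{BLS}), and we build the parts from connected clusters so that the forest is included as well. Theorem \ref{thm:r} follows by induction from Theorem \ref{thm:two} and the next proposition.

\begin{proposition}
If $c\ge5$ and $\hat R_r(P_n)\ge(c-o(1))n$, then $\hat R_{r+1}(P_n)\ge(c'-o(1))n$, where $c'=c+2\sqrt c+0.7$.
\end{proposition}

\begin{proof}
Let $G$ have at most $c'n$ edges. It suffices to find an $(r+1)$-coloring whose monochromatic paths have order $\lesssim n$. Put $L=\lceil1/\ep\rceil$, and let $V_0$ be the set of vertices of degree greater than $L^2$. Then $L|V_0|=O(\ep n)$. Let $U$ be the union of the components of $G-V_0$ of order greater than $L$, and write $|U|=xn$, so that $x\le2c'$. Deleting $V_0$ from a path leaves at most $|V_0|+1$ subpaths, each lying in $U$ or having order at most $L$. So every path has only $O(\ep n)$ vertices outside $U$, and we may assume that $x>1$.

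By Fact \ref{fact:cut}, $U$ can be partitioned into connected clusters of bounded order which together contain at least $xn-O(\ep n)$ edges. Write $x=k+\theta$ with $k$ an integer and $0\le\theta<1$. Assign each cluster independently to one of the classes $1,\dots,k$, with probability $1/x$ each, or to class $k+1$ with probability $\theta/x$. Put all vertices outside $U$ in class $1$, and give color $r+1$ to all edges inside classes.

An edge between two clusters is colored with probability
\[
\rho=\frac{k+\theta^2}{x^2}\ge\frac{x-1/4}{x^2}.
\]
An edge between $V_0$ and $U$ is colored with probability $1/x\ge\rho$, and all other edges are always colored. By Fact \ref{fact:conc}, there is an outcome in which each class contains at most $n+o(n)$ vertices of $U$ and the number of uncolored edges is $\lesssim(1-\rho)(c'-x)n$. In particular, paths of color $r+1$ have order $\lesssim n$.

We have $\rho/(1-\rho)\ge(x-1/4)/(x-1/2)^2$. This is at least $1/(x-0.7)$ when $x\ge3/2$, and at least $1$ when $1<x<3/2$. In both cases
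\[
x+\frac{c\rho}{1-\rho}\ge2\sqrt c+0.7,
\]
using the inequality of arithmetic and geometric means in the first case and $c\ge5$ in the second. Rearranging gives $(1-\rho)(c'-x)\le c$. By hypothesis, the uncolored edges now have an $r$-coloring whose monochromatic paths have order $\lesssim n$.
\end{proof}

\section{Additional observations and conclusion}\label{sec:end}

Since $P_n\subseteq C_n$, Theorems \ref{thm:two} and \ref{thm:r} also hold with $C_n$ in place of $P_n$. In particular $\hat R(C_n)\ge(5-o(1))n$. For odd $n$, the bound noted in \cite{BD} was about $3.927n$.

Bal and DeBiasio asked how long a monochromatic path can be guaranteed in a $2$-colored $d$-regular graph of order $N$. By Theorem \ref{thm:two}, for fixed $d$ the answer is at most $(d/10+o(1))N$.

We have no reason to believe that $5$ is the true constant. Our estimates look only at distance two from a vertex, and the class of a cluster is chosen without regard to the classes of its neighbors. Going further in either direction seems to require control of longer cycles than those handled by Lemma \ref{lem:main}. The value suggested by Bollob\'as remains open from both sides, and the first test of it is the following.

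\begin{question}
Is $\hat R(P_n)\ge(8-o(1))n$?
\end{question}

\end{document}
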